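\documentclass[english,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\swapnumbers

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\KK{{\mathbb K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\RV{{\rm RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exintro}{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Higher order Lipschitz continuity]{Taylor approximation and higher order Lipschitz continuity in $p$-adic and Hensel minimal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cluckers and Halupczok, a locally Lipschitz $p$-adic semi-algebraic or subanalytic function is piecewise Lipschitz with the same constant. We prove this for Taylor approximation of every order, in any number of variables and still without loss in the constant. This answers a question of Cluckers, Comte and Loeser. The source is a piecewise bound for the Taylor remainder which only involves the derivatives at the two points being compared, and which holds in Hensel minimal fields. We also deduce Taylor approximation on the fibers of a map to $\RV$, and parametrizations and Pila--Wilkie bounds in every dimension for all $1$-h-minimal structures on $p$-adic fields.
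\end{abstract}

\maketitle

\section*{Introduction}

Over the reals, integration along a segment turns a bound on the derivatives of order $r$ into a bound on the Taylor remainder. Over the $p$-adics there are no segments, and a function with vanishing derivative can be far from constant. For definable functions and $r=1$ there is a substitute: Cluckers and Halupczok \cite{CH} showed that a locally $\varepsilon$-Lipschitz semi-algebraic or subanalytic function becomes $\varepsilon$-Lipschitz once its domain is cut into finitely many definable parts. We show that this persists at every order. Write $T^{<r}_{f,x'}$ and $T^{\le r}_{f,x'}$ for the Taylor polynomials of $f$ at $x'$ of degree $<r$ and $\le r$.

\begin{thmintro}\label{thm1}
Let $r\ge1$, let $X\subset\QQ_p^n$ be open and let $f\colon X\to\QQ_p$ be a semi-algebraic $C^r$ function. Suppose that every point of $X$ has a neighbourhood in which all $x,x'$ satisfy
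\[
|f(x)-T^{<r}_{f,x'}(x)|\le\varepsilon\,|x-x'|^r,
\]
or suppose that $|\partial^\alpha f/\alpha!|\le\varepsilon$ on $X$ whenever $|\alpha|=r$. Then $X$ has a finite semi-algebraic partition such that the displayed inequality holds, with the same $\varepsilon$, for any $x,x'$ in the same part. This remains true for subanalytic functions, and in any $1$-h-minimal structure on a finite extension of $\QQ_p$.
\end{thmintro}

The full statement is Theorem~\ref{lip}. It treats families, other valued fields, and jets on sets which need not be open. Its case $r=1$ contains Theorem~1 of \cite{CH} and the parametrized version given there.

Here is the context. Piecewise Lipschitz continuity over the $p$-adics, with a larger constant, is due to Cluckers, Comte and Loeser \cite{CCL1}, after Kurdyka's work over the reals \cite{Ku}. After \cite{CH}, the first order theory was extended to other valued fields in \cite{CCL2}, \cite{CFL} and \cite[Section~5.2]{CHR}. For $r>1$, it is left open in \cite[Section~2]{CCL2}, even for semi-algebraic functions on $\ZZ_p^n$, whether a bound on the $C^r$-norm gives any piecewise control of the remainder; that paper obtains such control for specially constructed parametrizations. In the Hensel minimal structures of Cluckers, Halupczok, Rideau-Kikuchi and Vermeulen \cite{CHR,CHRV}, Taylor approximation of order $r$ is known on balls which avoid a finite set and on boxes which avoid a set of lower dimension. These balls and boxes are infinite in number, and the difficulty is to compare points in different ones.

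We derive Theorem~\ref{thm1} from an inequality which assumes no bound on $f$ at all; see Theorem~\ref{main} for its general form.

\begin{thmintro}\label{thm2}
Let $X\subset\QQ_p^n$ be open and let $f\colon X\to\QQ_p$ be a semi-algebraic $C^r$ function. There are a constant $C$ and a finite semi-algebraic partition of $X$ such that, for $x,x'$ in the same part,
\[
|f(x)-T^{\le r}_{f,x'}(x)|\le C\max_{|\alpha|=r}|\partial^\alpha f(x)-\partial^\alpha f(x')|\cdot|(x-x')^\alpha|.
\]
\end{thmintro}

Only the two points $x$ and $x'$ occur on the right, and each coordinate of $x-x'$ is weighted separately. Two further consequences are the statements which Cluckers' survey \cite{Cl} lists as Goal Statements 2.4 and 5.2: Taylor approximation on the fibers of a map to $\RV$ (Theorem~\ref{rvthm}), and a Pila--Wilkie theorem for $1$-h-minimal structures on $p$-adic fields (Theorem~\ref{count}). The survey describes both as partially known and mentions work in progress on them, which we have not seen.

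The proof of Theorem~\ref{thm2} does not use cell decomposition. We compare two points of the same type in a saturated model. A gradient inequality shows that, on the smallest box containing both, the Taylor polynomials fall into boundedly many classes modulo the permitted error. A connectedness property of balls then forces the two points into the same class.

In contrast with Theorem~\ref{thm1}, the constant in Theorem~\ref{thm2} has to depend on $f$.

\begin{exintro}
Let $r=1$ and $f(x)=x^{p^k}$ on $\ZZ_p$, with $k\ge1$. In any finite partition, some part contains points with $|x'|<|x|$. For these, the left hand side in Theorem~\ref{thm2} is $|x|^{p^k}$ and the right hand side is $Cp^{-k}|x|^{p^k}$. Hence $C\ge p^k$.
\end{exintro}

\section{Some general definitions}

Throughout, $K$ is a nontrivially valued field of characteristic zero, with valuation ring $\cO$ and maximal ideal $\cM$. The valuation $|\cdot|$ is written multiplicatively and may have any rank. For tuples, $|x|=\max_i|x_i|$. A \emph{ball} is a set $\{x\in K\mid |x-a|\le\lambda\}$ with $\lambda\in|K^\times|$. For $0<\lambda\le1$, let $\rv_\lambda\colon K\to\RV_\lambda$ be the quotient by the multiplicative group $\{u\mid |u-1|<\lambda\}$; the index is omitted when $\lambda=1$. The letters $M,N$ denote positive integers, and $|N|$ is the norm of $N$ in $K$. The letters $\alpha,\beta,\gamma$ denote multi-indices, $e_i$ is the $i$th unit vector, $0^0=1$, and $x_I=(x_i)_{i\in I}$.

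\begin{defn}[Jets]
A \emph{jet of order $r$} on an arbitrary set $X\subset K^n$ is a family $(f_\beta)_{|\beta|\le r}$ of functions $X\to K$. Its Taylor polynomials and remainders are
\[
J_{x'}(z)=\sum_{|\beta|\le r}f_\beta(x')\frac{(z-x')^\beta}{\beta!},\qquad
R_\beta(x,x')=f_\beta(x)-(\partial^\beta J_{x'})(x).
\]
\end{defn}

\begin{defn}[Holonomic jets]
For functions $g,g_1,\dots,g_n$ on $X$, write $dg=\sum_ig_i\,dx_i$ if for each $x'\in X$
\[
g(x)-g(x')-\sum_ig_i(x')(x_i-x_i')=o(|x-x'|)\quad\text{as $x\to x'$ in $X$}.
\]
A jet of order $r$ is \emph{holonomic} if $df_\beta=\sum_if_{\beta+e_i}\,dx_i$ whenever $|\beta|<r$. A function $f$ on an open set is $C^r$ if it is the component $f_0$ of a holonomic jet of order $r$ with continuous components. In that case $f_\beta=\partial^\beta f$.
\end{defn}

If $(f_\beta)_\beta$ is holonomic of order $r$, then for fixed $\beta$ the shifted jet $(f_{\beta+\gamma})_\gamma$ is holonomic of order $r-|\beta|$.

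\begin{defn}[Lipschitz continuity of order $r$]
Let $r\ge1$. A jet of order $r-1$ is \emph{$\varepsilon$-Lipschitz} on $X$ if
\begin{equation}\label{Lb}
|R_\beta(x,x')/\beta!|\le\varepsilon\,|x-x'|^{r-|\beta|}
\end{equation}
for all $x,x'\in X$ and all $|\beta|<r$. It \emph{satisfies $T_r$} on $X$ if \eqref{Lb} holds for $\beta=0$ and $\varepsilon=1$. These properties hold \emph{locally} if they hold on a neighbourhood in $X$ of each point.
\end{defn}

These are Whitney's conditions; the name $T_r$ comes from \cite{CCL2}. For $r=1$ a jet is a function, and \eqref{Lb} is ordinary Lipschitz continuity.

\section{Definable sets in Hensel minimal fields}

Let $K$ be a structure in a language $\cL$ containing the language of valued fields. \emph{Definable} means $\cL$-definable without parameters. All hypotheses below are preserved by naming elements of $K$, so the results also apply with parameters. For $X\subset K^n\times Y$, with $Y$ a definable subset of a power of $K$, we write $X_y$ for the fiber over $y$. A \emph{definable jet on $X$ over $Y$} is a family of definable functions $f_\beta\colon X\to K$, $\beta\in\NN^n$, viewed as a jet on each $X_y$.

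\begin{defn}[Hensel minimality, \cite{CHR,CHRV}]\label{hmin}
If $K$ has residue characteristic zero, it is \emph{$1$-h-minimal} when the following holds in every $K'\equiv K$. For $A\subset K'$, $0<\lambda\le1$, $\xi\in\RV_\lambda$ and any $(A\cup\RV\cup\{\xi\})$-definable $Z\subset K'$, there is a finite nonempty $A$-definable set $C$ such that the condition $x\in Z$ depends only on $(\rv_\lambda(x-c))_{c\in C}$.

In mixed characteristic one requires this for the coarser valuation ring $\bigcup_NN^{-1}\cO$, named by a new predicate, in every $K'\equiv K$ in which this ring is proper. See \cite[Section~2.2]{CHRV} for equivalent definitions.
\end{defn}

\begin{defn}\label{skolem}
The structure $K$ \emph{has algebraic Skolem functions} if, in every $K'\equiv K$, the model theoretic algebraic closure in $K'$ of any subset of $K'$ equals its definable closure.
\end{defn}

This property passes to every expansion of the language. Indeed, the elements of a finite definable set are algebraic, already in the language of rings, over their symmetric functions.

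By a \emph{$p$-adic structure} we mean a $1$-h-minimal structure on a finite extension of $\QQ_p$, with constants for all elements. The semi-algebraic and subanalytic structures of \cite{CH} are examples \cite[Section~6]{CHR}. The semi-algebraic structure has definable Skolem functions \cite{vdD}, so all $p$-adic structures have algebraic Skolem functions.

We use the following results from \cite{CHR}: the case $\lambda=1$ of the definition, Lemma~5.3.5, Theorem~3.2.2 with Corollary~3.2.7, and Proposition~4.3.3 with Lemma~4.3.4.

\begin{thm}[\cite{CHR}]\label{known}
Let $K$ be $1$-h-minimal of residue characteristic zero and let $A\subset K$.
\begin{itemize}
\item[(a)] For any $(A\cup\RV)$-definable $Z\subset K$ there is a finite nonempty $A$-definable $C$ such that each ball disjoint from $C$ is contained in $Z$ or disjoint from $Z$.
\item[(b)] Algebraic closure in $K$ has the exchange property.
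\item[(c)] For any $A$-definable $g\colon K\to K$ and $k\ge1$ there is a finite $A$-definable $C$ such that, on each ball disjoint from $C$, the function $g$ is $k$ times differentiable and
\begin{gather*}
|g(x)-g(x')|=|g'(x')|\,|x-x'|,\\
|g(x)-T^{<k}_{g,x'}(x)|\le|g^{(k)}(x')|\,|x-x'|^k.
\end{gather*}
\item[(d)] There is an expansion $\cL'$ of $\cL$ in which $K$ is $1$-h-minimal and has algebraic Skolem functions, and such that every $\cL'$-definable map $K^n\to\RV^{k'}$ factors through some $\cL$-definable map $K^n\to\RV^k$.
\end{itemize}
\end{thm}

\begin{defn}[Residual partitions]
A \emph{residual partition} of a definable set $X$ is the partition into the fibers of a definable map $X\to\{1,\dots,k\}\times(\cO/N\cO)^l$, for some $k,l,N$.
\end{defn}

In a $p$-adic structure $\cO/N\cO$ is finite, and in residue characteristic zero it is the zero ring. In both cases a residual partition is just a finite definable partition.

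\section{The main results}

\begin{thm}[Piecewise remainder estimate]\label{main}
Let $K$ be $1$-h-minimal with algebraic Skolem functions. Let $(f_\beta)_{|\beta|\le r}$ be a definable jet on $X\subset K^n\times Y$ over $Y$ which is holonomic on each $X_y$. Then there are $N$ and a finite partition of $X$ into definable parts $X_i$ such that, for all $i$, all $y$ and all $x,x'\in X_{i,y}$,
\begin{equation}\label{master}
|R_0(x,x')|\le|1/N|\max_{|\alpha|=r}|f_\alpha(x)-f_\alpha(x')|\cdot|(x-x')^\alpha|.
\end{equation}
\end{thm}

In residue characteristic zero, $|1/N|=1$. In mixed characteristic, if the $f_\alpha$ are bounded, a residual partition makes their differences small enough to absorb this factor. This is why no constant is lost in the next theorem.

\begin{thm}[Piecewise Lipschitz continuity of order $r$]\label{lip}
Let $K$ be $1$-h-minimal with algebraic Skolem functions and let $r\ge1$. Let $(f_\beta)_{|\beta|<r}$ be a definable jet on $X\subset K^n\times Y$ over $Y$. Assume one of the following.
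\begin{enumerate}
\item The jet is locally $1$-Lipschitz on each $X_y$.
\item Each $X_y$ is open, and the jet locally satisfies $T_r$ on it.
\item The jet extends to a definable jet of order $r$, holonomic on each $X_y$, with $|f_\alpha/\alpha!|\le1$ for $|\alpha|=r$.
\end{enumerate}
Then $X$ has a residual partition such that the jet satisfies $T_r$ on $X'_y$, for each part $X'$ and each $y$. In cases {\rm(1)} and {\rm(3)} it is moreover $1$-Lipschitz on $X'_y$.
\end{thm}

To get Theorem~\ref{thm1}, round $\varepsilon$ down to an element of $|K^\times|$, which changes none of the inequalities, and divide $f$ by a constant of that norm. In the same way, case (1) with $r=1$ gives the piecewise Lipschitz theorem of \cite{CH}.

\begin{rem}[The hypotheses are optimal]
Let $K$ be $1$-h-minimal and suppose that $\cL$ names some $z$ with $|z|>1$. Then the conclusion of Theorem~\ref{lip} always holds with \emph{finite} definable partitions if and only if $K$ has algebraic Skolem functions and all rings $\cO/N\cO$ are finite. (In the latter case we take their elements to be named.) Only necessity needs an argument, and $r=n=1$ suffices for it.

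If the $X_y$ are finite, then $x\mapsto zx$ is locally $1$-Lipschitz on $X_y$, but it is $1$-Lipschitz on no subset with two elements. So the parts are graphs of functions of $y$, and algebraic Skolem functions exist.

If the residue characteristic is $p>0$, let $f(x)=x^p/p$ on $\cO$. By the binomial formula, $|f(x)-f(x')|\le|x-x'|$ holds exactly when $x-x'$ lies in the ideal $\mathfrak a=\{u\mid u^{p-1}\in p\cO\}$. So $f$ is locally $1$-Lipschitz, and a finite partition forces $\cO/\mathfrak a$ to be finite. Then $\cO/\cM$ is finite, and $\cM$ is principal, since otherwise $\mathfrak a=\cM=\cM^{p-1}=p\cO$. As $p\cO\supset\mathfrak a^{p-1}$ contains a power of $\cM$, all $\cO/N\cO$ are finite.
\end{rem}

The following is Goal Statement 2.4 of \cite{Cl}. It is proved in \cite{CHR} for $n=1$, and for $x,x'$ in a box contained in a fiber. No Skolem functions are assumed.

\begin{thm}[Taylor approximation on fibers]\label{rvthm}
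Let $K$ be $1$-h-minimal of residue characteristic zero, let $f\colon K^n\to K$ be definable and let $r\ge1$. There is a definable map $\chi\colon K^n\to\RV^k$ such that on each open fiber $F$ of $\chi$, the function $f$ is $C^r$, $\rv(\partial^\alpha f)$ is constant for $|\alpha|\le r$, and
\[
|f(x)-T^{<r}_{f,x'}(x)|\le\max_{|\alpha|=r}|\partial^\alpha f(x')\,(x-x')^\alpha|\qquad\text{for all }x,x'\in F.
\]
\end{thm}

The last two results are known for subanalytic sets \cite{CCL2}, and the counting theorem is known for curves in Hensel minimal structures \cite{CHRV}. The dimension of a definable set is the largest $d$ such that some coordinate projection to $K^d$ has nonempty interior.

\begin{thm}[Parametrizations]\label{param}
Let $K$ be a $p$-adic structure, let $X\subset\cO^n\times Y$ be definable with fibers of dimension at most $d$, and let $r\ge1$. There are finitely many definable families of maps $\psi_{i,y}\colon U_{i,y}\subset\cO^{d_i}\to X_y$, with $d_i\le d$, whose images cover $X_y$ for each $y$, with the following property. Each $\psi=\psi_{i,y}$ is the restriction of a $C^r$ map with $|\partial^\beta\psi/\beta!|\le1$ for $|\beta|\le r$, and
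\[
|\psi(s)-T^{<r}_{\psi,s'}(s)|\le|s-s'|^r\qquad\text{for all }s,s'\in U_{i,y}.
\]
\end{thm}

For $Z\subset K^n$, let $Z^{\rm alg}$ be the union of the semi-algebraic subsets of $Z$ of constant local dimension $1$. Let $Z(\QQ,H)$ be the set of points of $Z$ whose coordinates are rational numbers of height at most $H$.

\begin{thm}[Rational points]\label{count}
Let $K$ be a $p$-adic structure, let $X\subset K^n\times Y$ be definable and let $\varepsilon>0$. There is $c$ such that
$\#(X_y\setminus X_y^{\rm alg})(\QQ,H)\le cH^\varepsilon$ for all $y\in Y$ and $H\ge1$.
\end{thm}

\section{Proofs of the main results}

We begin with statements about types. The key ones are Lemmas \ref{conn} and~\ref{grad}. Up to and including Proposition~\ref{twist}, we work in a sufficiently saturated $1$-h-minimal field $\KK$ of residue characteristic zero with algebraic Skolem functions. \emph{Small} means of cardinality below the degree of saturation, and $A\subset\KK$ is small. Partial functions are extended by zero when convenient.

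Write $\cl A$ for the definable closure of $A$ in $\KK$, and $At$ for $A$ together with the entries of $t$. By Theorem~\ref{known}(b), there are notions of independence over $A$ and of dimension $\dim(c/A)$ for tuples. Write $a\equiv_Ab$ if $a$ and $b$ have the same type over $A$, and $a\approx_Ab$ if they even lie in the same $(A\cup\RV)$-definable sets. Elements of the value group may be used as parameters in such sets.

Call a ball \emph{$A$-free} if it is disjoint from $\cl A$. By Theorem~\ref{known}(a), any two points of an $A$-free ball satisfy $t\approx_At'$. Moreover, the conclusions of Theorem~\ref{known}(c) hold on such a ball for all $A$-definable $g$ and all $k$.

\begin{lem}[Generic points]\label{generic}
Let $t\in\KK^d$ be independent over $A$.
\begin{enumerate}
\item Each $A$-definable set containing $t$ is a neighbourhood of $t$.
\item Each $A$-definable function is $C^k$ near $t$, for all $k$.
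\item Let $c\in\KK^m$ and $\lambda_1,\dots,\lambda_m\in|\KK|$, with $c_j\in\cl A$ whenever $\lambda_j=0$. There are a set $I$ of $\dim(c/A)$ indices with $c_I$ independent over $A$, and an $A$-definable section $\sigma\colon\KK^I\to\KK^m$ of the projection, such that $\sigma(c_I)=c$ and $\lambda_i|\partial_i\sigma_j(c_I)|\le\lambda_j$ for all $i\in I$ and all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are standard. Choose $\rho>0$ smaller than the norms of all nonzero elements of $\cl{At}$. The ball of radius $\rho$ around $t_i$ is free over $A$ and the other coordinates. So moving $t_i$ inside it preserves the $\approx_A$-class of $t$, hence also independence and the defining property of $\rho$. Thus the polydisc $B$ of radius $\rho$ around $t$ lies in one $\approx_A$-class. This gives (1).

It also follows that all iterated partial derivatives of an $A$-definable $g$ exist on $B$ and have constant norm there. Applying Theorem~\ref{known}(c) in one variable at a time, we get $g(x+h)=g(x)+\sum_i\partial_ig(x)h_i+O(|h|^2)$ on $B$ and, for scalar $h$,
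\[
g(x+he_i+he_j)=\bigl(1+h(\partial_i+\partial_j)+h^2(\tfrac12\partial_i^2+\partial_i\partial_j+\tfrac12\partial_j^2)\bigr)g(x)+O(|h|^3).
\]
Exchanging $i$ and $j$ shows that $\partial_i\partial_jg=\partial_j\partial_ig$. The same applies to the derivatives of $g$, whence (2).

For (3), let $s$ be a maximal independent subtuple of $c$ and write $c=\tau(s)$ with $\tau$ $A$-definable. By (1), an identity between $A$-definable functions which holds at $s$ holds near $s$ and can be differentiated. Hence the gradients $v_j=\nabla\tau_j(s)$ include the unit vectors, and $v_j=0$ if $\lambda_j=0$. Among the $I$ for which $(v_i)_{i\in I}$ is a basis, choose one maximizing $|\det(v_i)_{i\in I}|/\prod_{i\in I}\lambda_i$. If $c_I$ were a definable function of a shorter independent subtuple, the chain rule would make these $v_i$ linearly dependent. So $c_I$ is independent and $c=\sigma(c_I)$ for an $A$-definable section $\sigma$. By the chain rule $v_j=\sum_{i\in I}\partial_i\sigma_j(c_I)v_i$, and Cramer's rule and maximality give the bound.
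\end{proof}

The next lemma replaces definable choice, which need not hold in $\KK$. Adding parameters while keeping a ball free is an idea also used for the one-variable Taylor theorem of \cite{CHR}.

\begin{lem}[Selection]\label{select}
Let $D$ be an $A$-free ball and $t\in D$.
\begin{enumerate}
\item If $u\in\KK$ and $\rv(u)\notin\rv(\cl{At})$, then $D$ is $Au$-free.
\item If $Z\subset\KK^n$ is nonempty and $(At\cup\RV)$-definable, then there is a small $A'\supset A$ such that $D$ is $A'$-free and $Z$ meets $\cl{A't}^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $t'\in D\cap\cl{Au}$. By exchange, $u=g(t')$ for an $A$-definable $g$. Since $t\approx_At'$, we get $\rv(u)=\rv(g(t))$, a contradiction.

(2) Choosing one coordinate after another, we may assume $n=1$. Take $C\subset\cl{At}$ as in Theorem~\ref{known}(a), a point $z\in Z$, and $c\in C$ nearest to $z$. Put $u=z-c$. If $\rv(u)=\rv(u')$ with $u'\in\cl{At}$, then $c+u'$ equals $z$ or lies with $z$ in a ball disjoint from $C$. So $c+u'\in Z$, and $A'=A$ works. Otherwise $A'=Au$ works, by (1).
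\end{proof}

\begin{lem}[Connectedness of free balls]\label{conn}
Let $D$ be an $A$-free ball. Let $E\subset\KK^2$ be $(A\cup\RV)$-definable, and suppose that it induces on $D$ an equivalence relation with a small number of classes. Then $D$ is a single class.
\end{lem}

\begin{proof}
By saturation the number $k$ of classes is finite. Fix $t\in D$, let $\lambda$ be the radius of $D$, and call $u$ \emph{good} if $|u|=\lambda$ and $\rv(u)\notin\rv(\cl{At})$.

Let $u$ be good. The points $t+ju/k!$, for $0\le j\le k$, lie in $D$ since $|k!|=1$, and two of them are equivalent. So there is $1\le l\le k$ such that $E(x,x+lu/k!)$ holds for some $x\in D$. As $D$ is $Au$-free by Lemma~\ref{select}, it holds for all $x\in D$. Iterating $k!/l$ times gives $E(x,x+u)$ for all $x\in D$.

The group $\{|u|\le\lambda\}/\{|u|<\lambda\}$ is infinite, hence not small, and only a small number of its cosets contain elements which are not good. Given $x,x'\in D$, we can therefore find $u$ such that both $u$ and $u+x-x'$ are good. Then $x$ and $x'$ are both equivalent to $x+u$.
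\end{proof}

The following is an analogue of the Bochnak--\L ojasiewicz inequality \cite{BL}. In one variable it corresponds to the compatible decompositions of domain and image in \cite{CCL1,CH,CHR}.

\begin{lem}[Gradient inequality]\label{grad}
Let $X\subset\KK^n$ and $g,g_1,\dots,g_n\colon X\to\KK$ be $A$-definable, with $dg=\sum_ig_i\,dx_i$. For all $a\in X$ and $c\in\cl A^n$ there is $q\in\cl A$ with
\[
|g(a)-q|\le\max_i|g_i(a)|\,|a_i-c_i|.
\]
\end{lem}

\begin{proof}
Suppose not. Then there is $\delta>0$, at least equal to the right hand side, such that the ball $D$ of radius $\delta$ around $t=g(a)$ is $A$-free. (If the right hand side is zero, use saturation.) The set
\[
Z=\{x\in X\mid g(x)=t,\ |g_i(x)|\,|x_i-c_i|\le\delta\text{ for all }i\}
\]
contains $a$. By Lemma~\ref{select} there are $A'\supset A$ such that $D$ is $A'$-free, and an $A'$-definable $\tau\colon\KK\to\KK^n$ with $\tau(t)\in Z$. For all $s\in D$ we have $s\approx_{A'}t$, hence
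\[
\tau(s)\in X,\qquad g(\tau(s))=s,\qquad \rv(\tau_i(s)-c_i)=\rv(\tau_i(t)-c_i).
\]
Differentiating at $t$ gives $1=\sum_ig_i(\tau(t))\tau_i'(t)$. Fix $i$ with $|g_i(\tau(t))\tau_i'(t)|\ge1$ and take $s\in D$ with $|s-t|=\delta$. By Theorem~\ref{known}(c) and the equality of the $\rv$-values,
\[
0<|\tau_i'(t)|\,\delta=|\tau_i(s)-\tau_i(t)|<|\tau_i(t)-c_i|.
\]
Multiplying by $|g_i(\tau(t))|$ yields $\delta<\delta$.
\end{proof}

\begin{lem}[Approximation by polynomials]\label{poly}
Let $(f_\beta)_{|\beta|\le r}$ be an $A$-definable holonomic jet on $X\subset\KK^n$. Let $a\in X$, $c\in\cl A^n$, and $q_\alpha\in\cl A$ for $|\alpha|=r$. There is a polynomial $P$ of degree at most $r$ over $\cl A$ such that, for all $|\beta|\le r$,
\begin{equation}\label{approx}
|f_\beta(a)-\partial^\beta P(a)|\le\max_{|\alpha|=r,\ \alpha\ge\beta}|f_\alpha(a)-q_\alpha|\cdot|(a-c)^{\alpha-\beta}|.
\end{equation}
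\end{lem}

\begin{proof}
We take $P=\sum_\beta q_\beta(z-c)^\beta/\beta!$ and choose the missing $q_\beta$ by descending induction on $|\beta|$. For $|\beta|=r$, \eqref{approx} is trivial. Let $|\beta|<r$. The function $g=f_\beta-(\partial^\beta P-q_\beta)$ involves only coefficients which are already chosen, and $dg=\sum_i(f_{\beta+e_i}-\partial^{\beta+e_i}P)\,dx_i$ on $X$. Let $q_\beta$ be the element given by Lemma~\ref{grad}. Then \eqref{approx} for $\beta$ follows from \eqref{approx} for the $\beta+e_i$.
\end{proof}

To compare two points $a\equiv_Ab$ through Lemma~\ref{poly}, one wants a center in $\cl A$ close to both. There may be none. The next lemma provides instead a definable family of centers, parametrized by a product of free balls.

\begin{lem}[Boxes]\label{box}
Let $D=D_1\times\dots\times D_m$, where $D_j$ is either a ball of radius $\lambda_j>0$, or a point of $\cl A$, in which case $\lambda_j=0$. Let $d$ be the minimum of $\dim(c/A)$ for $c\in D$. There are a set $I$ of $d$ indices and an $A$-definable $\sigma\colon\KK^I\to\KK^m$ such that $D_I=\prod_{i\in I}D_i$ lies in one $\approx_A$-class and, for all $t\in D_I$, $i\in I$ and $j$:
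\[
\sigma(t)\in D,\qquad \lambda_i|\partial_i\sigma_j(t)|\le\lambda_j,\qquad D_i\text{ is an $At_{I\setminus\{i\}}$-free ball.}
\]
\end{lem}

\begin{proof}
Take $c\in D$ of dimension $d$, and $I$, $\sigma$ as in Lemma~\ref{generic}(3). Let $G$ be the set of $t\in D_I$ with $t\approx_Ac_I$ and $\sigma(t)\in D$. It contains $c_I$, and the bounds on $\partial_i\sigma_j$ hold on it.

Fix $t\in G$ and $i\in I$, put $A_i=At_{I\setminus\{i\}}$, and view the $\sigma_j$ as $A_i$-definable functions of the $i$th variable. Suppose that $D_i$ contains some $z\in\cl{A_i}$. Lemma~\ref{grad} in one variable gives $q_j\in\cl{A_i}$ with
\[
|\sigma_j(t)-q_j|\le|\partial_i\sigma_j(t)|\,|t_i-z|\le\lambda_j.
\]
Then $(q_j)_j$ is a point of $D$ of dimension less than $d$, which is impossible. So $D_i$ is $A_i$-free. If now $t'\in D_I$ differs from $t$ only in the $i$th coordinate, then $t'\approx_At$, and $|\sigma_j(t')-\sigma_j(t)|\le\lambda_j$ by Theorem~\ref{known}(c). Thus $t'\in G$. Changing one coordinate at a time, we find $G=D_I$.
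\end{proof}

\begin{prop}\label{types}
Let $(f_\beta)_{|\beta|\le r}$ be an $A$-definable holonomic jet on $X\subset\KK^n$, and let $a,b\in X$ with $a\equiv_Ab$. Then
\[
|R_0(a,b)|\le\max_{|\alpha|=r}|f_\alpha(a)-f_\alpha(b)|\cdot|(a-b)^\alpha|.
\]
\end{prop}

\begin{proof}
For $x\in X$ put $w(x)=(x,(f_\alpha(x))_{|\alpha|=r})\in\KK^m$. If $w_j(a)=w_j(b)$, we add this element to $A$; this preserves $a\equiv_Ab$. Put
\[
\lambda_i=|a_i-b_i|,\qquad\mu_\alpha=|f_\alpha(a)-f_\alpha(b)|,\qquad
\delta_\beta=\max_{|\alpha|=r,\ \alpha\ge\beta}\mu_\alpha\lambda^{\alpha-\beta}.
\]
For $v=(c,q)\in\KK^m$, let $D(v)$ be the box around $v$ with radii $\lambda_i$ and $\mu_\alpha$. Let $\Lambda(v)$ be the additive group of polynomials $Q$ of degree at most $r$ with $|\partial^\beta Q(c)|\le\delta_\beta$ for all $|\beta|\le r$. Both families are $\RV$-definable. Put $D=D(w(a))$ and $\Lambda=\Lambda(w(a))$. Then $w(b)\in D$. For all $v\in D$ we have $D(v)=D$, and also $\Lambda(v)=\Lambda$, by Taylor's formula for polynomials and because $\delta_{\beta+\gamma}\lambda^\gamma\le\delta_\beta$. It suffices to prove
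\[
J_a-J_b\in\Lambda,
\]
since evaluating at $a$ then gives $|R_0(a,b)|\le\delta_0$.

Let $\theta(x,v,P)$ be the formula over $A$ saying that $x\in X$ and that \eqref{approx} holds for all $\beta$, with $x$ in place of $a$ and with $(c,q)=v$. Since $\partial^\beta J_x(x)=f_\beta(x)$, we have:
\begin{equation}\label{star}
\text{if $w(x)\in D$, $v\in D$ and $\theta(x,v,P)$, then $J_x-P\in\Lambda$.}
\end{equation}

\emph{Step 1.} Let $x\in X$ with $w(x)\in D$. Apply Lemma~\ref{poly} at $x$, over $Aa$ and with $(c,q)=w(a)$. By \eqref{star}, $J_x$ is congruent modulo $\Lambda$ to a polynomial over $\cl{Aa}$. Hence all these $J_x$ lie in a small number of cosets of $\Lambda$.

\emph{Step 2.} Take $I$ and $\sigma$ for $D$ from Lemma~\ref{box}, and put $t=w(a)_I$ and $t'=w(b)_I$. Lemma~\ref{poly} over $At$ yields an $A$-definable family $(P_s)_{s\in\KK^I}$ of polynomials of degree at most $r$ such that $\theta(a,\sigma(t),P_t)$ holds. This is a property of $a$ expressible over $A$, so $\theta(b,\sigma(t'),P_{t'})$ holds as well. By \eqref{star},
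\[
J_a-P_t\in\Lambda\qquad\text{and}\qquad J_b-P_{t'}\in\Lambda.
\]

\emph{Step 3.} Consider the following condition on $s\in\KK^I$: there is $x\in X$ with $w(x)\in D(\sigma(s))$ and $J_x-P_s\in\Lambda(\sigma(s))$. It is $(A\cup\RV)$-definable and holds for $s=t$, hence for all $s\in D_I$. As $\sigma(D_I)\subset D$, Step 1 shows that the $P_s$ with $s\in D_I$ lie in a small number of cosets of $\Lambda$. So the $(A\cup\RV)$-definable relation $P_s-P_{s'}\in\Lambda(\sigma(s))$ induces on $D_I$ an equivalence relation with a small number of classes. By Lemma~\ref{conn}, applied to $D_i$ over $As_{I\setminus\{i\}}$, changing one coordinate of $s\in D_I$ does not change its class. Therefore $P_t-P_{t'}\in\Lambda$, and Step 2 finishes the proof.
\end{proof}

The next proposition is needed only for Theorems \ref{param} and~\ref{count}. Its induction on the order of derivation resembles the one in the Yomdin--Gromov lemma of \cite{PW}, with Lemma~\ref{grad} in place of definable choice.

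\begin{prop}\label{twist}
Let $a\in\cO^n$, $d=\dim(a/A)$ and $r\ge1$. There are $u\in(\cO\cap\cl{Aa})^d$, independent over $A$, and an $A$-definable $\varphi$ with $\varphi(u)=a$, such that $|u^\alpha\partial^\alpha\partial_i\varphi(u)|\le1$ for all $i$ and all $|\alpha|\le r$.
\end{prop}

\begin{proof}
By Lemma~\ref{generic}, any basis $u$ of $\cl{Aa}$ over $A$ defines commuting derivations $\partial_i$ of the field $\cl{Aa}$, by $\partial_i(g(u))=(\partial_ig)(u)$. Let $G$ be the set of entries of the vectors $\partial_ia$. By descending induction on $k$, we find a basis $u\in\cO^d$ such that
\begin{equation}\label{Pk}
|u^\alpha\partial^\alpha g|\le1\quad\text{for $g\in G$ and $|\alpha|\le r$ with $\alpha_1=\dots=\alpha_k=0$.}
\end{equation}
For $k=d$, use Lemma~\ref{generic}(3) with all $\lambda_j=1$. The case $k=0$ is the proposition. Assume \eqref{Pk} for some $k\ge1$; below, $\alpha$ always has $\alpha_1=\dots=\alpha_k=0$.

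Fix $i\le k$, and let $A_i$ consist of $A$ and the $u_j$ with $j\le k$, $j\ne i$. We claim that some $c_i\in\cl{A_i}$ with $|u_i-c_i|\le1$ satisfies
\begin{equation}\label{ci}
|(u_i-c_i)^lu^\alpha\partial_i^l\partial^\alpha g|\le1\quad\text{for $g\in G$ and $l+|\alpha|\le r$.}
\end{equation}
Each of these inequalities survives when $c_i$ is moved closer to $u_i$. So we can start from $c_i=0$ and arrange them one by one, in order of increasing $l$, the case $l=0$ being \eqref{Pk}. Suppose that they hold for $l$, let $l+1+|\alpha|\le r$, and put $h=(u_i-c_i)^lu^\alpha\partial_i^l\partial^\alpha g$. Then $|h|\le1$ and $|u_j\partial_jh|\le1$ for $j>k$. View $h$ as an $A_i$-definable function of $u_i,u_{k+1},\dots,u_d$. On the part of its graph where it is $C^1$ with $\partial_ih\ne0$, we have
\[
du_i=\frac1{\partial_ih}\,dh-\sum_{j>k}\frac{\partial_jh}{\partial_ih}\,du_j.
\]
So Lemma~\ref{grad}, with center $0$, gives $q\in\cl{A_i}$ with $|u_i-q|\,|\partial_ih|\le1$. (If $\partial_ih=0$, any $q$ will do.) Since
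\[
(u_i-c_i)^lu^\alpha\partial_i^{l+1}\partial^\alpha g=\partial_ih-\frac{lh}{u_i-c_i},
\]
whichever of $c_i$ and $q$ is closer to $u_i$ satisfies the inequality for $l+1$, $\alpha$ and $g$. This proves the claim.

Let $\rho=\min_{i\le k}|u_i-c_i|>0$. The polydisc of radius $\rho$ around $(u_1,\dots,u_k)$ contains a point of dimension less than $k$. Apply Lemma~\ref{box} to it; after renumbering $u_1,\dots,u_k$ we have $k\notin I$. Then $c=\sigma_k(u_I)$ satisfies $|u_k-c|\le\rho$, $|\partial_ic|\le1$ for $i<k$, and $\partial_jc=0$ for $j\ge k$. Replace $u_k$ by $u_k-c$. This leaves $\partial_j$ unchanged for $j\ge k$, and replaces $\partial_i$ by $\partial_i+(\partial_ic)\partial_k$ for $i<k$. The elements of the new $G$ are thus linear combinations of those of the old one, with coefficients in $\cO$ which are killed by the $\partial_j$ for $j\ge k$. So \eqref{ci} for $i=k$ gives \eqref{Pk} for $k-1$.
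\end{proof}

\subsection{Passing to arbitrary residue characteristic}\label{transfer}
Now let $K$ be any $1$-h-minimal field with algebraic Skolem functions. We coarsen the valuation, as in \cite{CHRV}. Let $K_1$ be a sufficiently saturated and strongly homogeneous elementary extension of $K$. Write $\cO$ for its valuation ring, and put
\[
\cO_c=\bigcup_NN^{-1}\cO,\qquad\mathfrak n=\bigcap_NN\cO.
\]
By saturation $\cO_c\ne K_1$. Its valuation $|\cdot|_c$ has residue characteristic zero, and defines the same topology and the same holonomic jets as $|\cdot|$. Let $\cL_c$ be $\cL$ with a predicate for $\cO_c$, and let $\KK$ be a sufficiently saturated $\cL_c$-elementary extension of $K_1$. By Definition~\ref{hmin} and the remark after Definition~\ref{skolem}, the results above apply to $(\KK,|\cdot|_c)$.

Let $A\subset K_1$ be finite. Every $\cL$-automorphism of $K_1$ preserves $\cO_c$. Hence tuples in $K_1$ with the same $\cL$-type over $A$ have the same $\cL_c$-type over $A$, and $\cl A$ is the same for $\cL$ and $\cL_c$. Consequently, the following hold in $K_1$ for the language $\cL$.
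\begin{itemize}
\item Lemma~\ref{generic} holds for $|\cdot|$. Indeed, (1) and (2) descend from $\KK$, and the proof of (3) uses only these and exchange.
\item Proposition~\ref{types} holds for $|\cdot|_c$. So it holds for $|\cdot|$ with a factor $|1/N|$ on the right, where $N$ may depend on $a$ and $b$.
\item Proposition~\ref{twist} holds for $\cO_c$ and $|\cdot|_c$. Indeed, $\varphi$ agrees at $u$, hence near $u$, with an $\cL(A)$-definable map.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the following conditions on $(a,b,y)$: the points $(a,y)$ and $(b,y)$ lie in the same part of every finite definable partition of $X$, and \eqref{master} fails for $(a,b)$ for every $N$. The first condition means $a\equiv_yb$, so by \ref{transfer} there is no solution in $K_1$. By saturation, finitely many partitions and finitely many $N$ already allow no solution. Take the common refinement of these partitions and the product of these $N$.
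\end{proof}

\begin{proof}[Proof of Theorem~\ref{lip}]
In case (3), apply Theorem~\ref{main} to all shifts of the extended jet, with a common $N$. Refine the partition by the residues of the $f_\alpha$, $|\alpha|=r$, modulo $r!N\cO$. For $x,x'$ in the same part and $k=r-|\beta|$, the remainder of the given jet then satisfies
\[
\Bigl|R_\beta(x,x')-\sum_{|\gamma|=k}f_{\beta+\gamma}(x')\frac{(x-x')^\gamma}{\gamma!}\Bigr|\le|r!|\,|x-x'|^k.
\]
As $\beta!\gamma!$ divides $(\beta+\gamma)!$ and $\beta!$ divides $r!$, this gives \eqref{Lb} with $\varepsilon=1$.

In case (2), let $x\ne x'$ lie in a polydisc with equal radii inside $X_y$ on which $T_r$ holds, and let $|u|=|x-x'|$. The polynomial $z\mapsto(J_x-J_{x'})(x+uz)$ has norm at most $|u|^r$ on $\cO^n$, since both terms approximate $f_0(x+uz)$. Its coefficients are $u^{|\beta|}R_\beta(x,x')/\beta!$. By interpolation on $\{0,\dots,r-1\}^n$, the jet is locally $|1/M|$-Lipschitz, with $M$ depending only on $n$ and $r$.

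Cases (1) and (2) thus reduce to the following claim. \emph{Suppose that the jet is locally $|1/M|$-Lipschitz on each $X_y$, and that for one given $\beta$ the inequality \eqref{Lb} holds locally with $\varepsilon=1$. Then this inequality holds on the parts of a residual partition.}

We work in $K_1$. Fix $y$, let $A=y$, and write $X$ for $X_y$. Write $a\sim b$ if $a\equiv_Ab$ and $g(a)-g(b)\in\mathfrak n$ for all $A$-definable $g$ with $g(a)\in\cO_c$. This holds whenever no residual partition separates $(a,y)$ and $(b,y)$. By saturation, as in the previous proof, it suffices to fix $a\in X$ and to prove the inequality on the class $S=\{x\mid x\sim a\}$.

\emph{Step 1: extending the jet.} Take $I$ and $\sigma$ for $a$ from Lemma~\ref{generic}(3), with all $\lambda_j=1$, and put $t=a_I$. Let $U$ be an $A$-definable open neighbourhood of $t$ such that $\sigma(U)\subset X$ and such that $\sigma$ and all $f_\gamma\circ\sigma$ are $C^2$ on $U$. We extend the jet on $\sigma(U)$ to an $A$-definable holonomic jet of order $r$ with $f_\alpha(a)\in\cO_c$ for $|\alpha|=r$.

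For $s\in U$ and $k<r$, let $F^k(s)$ be the symmetric $k$-linear form on $K_1^n$ whose value at $(e_{j_1},\dots,e_{j_k})$ is $f_{e_{j_1}+\dots+e_{j_k}}(\sigma(s))$. The vectors $v_i=\partial_i\sigma(s)$ for $i\in I$ and $e_j$ for $j\notin I$ form a basis of $K_1^n$. Being locally Lipschitz, the given jet is holonomic of order $r-1$. If $r\ge2$, this gives $\partial_iF^{r-2}=F^{r-1}(v_i,\cdot)$, and so
\[
\partial_l\partial_iF^{r-2}=(\partial_lF^{r-1})(v_i,\cdot)+F^{r-1}(\partial_l\partial_i\sigma,\cdot).
\]
Hence $(\partial_lF^{r-1})(v_i,\cdot)$ is symmetric in $i$ and $l$. For any $r\ge1$ we can therefore define a symmetric $r$-linear form $F^r(s)$ on tuples of basis vectors as follows. If some $v_i$ occurs, evaluate $\partial_iF^{r-1}$ on the other $r-1$ vectors; if none occurs, take $0$. Define the $f_\alpha(\sigma(s))$, $|\alpha|=r$, as the coefficients of $F^r(s)$. Then $\partial_iF^{r-1}=F^r(v_i,\cdot)$. Since $|s-s'|\le|\sigma(s)-\sigma(s')|$, this says that the extended jet is holonomic on $\sigma(U)$. At $s=t$ our basis is a basis of the $\cO$-module $\cO^n$, and $\partial_iF^{r-1}$ has coefficients in $\cO_c$ by the local Lipschitz condition. So $f_\alpha(a)\in\cO_c$.

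\emph{Step 2: the remainder is almost homogeneous.} Let $L$ be the Jacobian matrix of $\sigma$ at $t$, which has entries in $\cO$. Put $k=r-|\beta|$ and
\[
Q(h)=\sum_{|\gamma|=k}f_{\beta+\gamma}(a)\frac{(Lh)^\gamma}{\gamma!}.
\]
We have $S\subset\sigma(U)$. For $x\in S$, the values $\partial_i\sigma_j(x_I)$ and $f_\alpha(x)$, $|\alpha|=r$, lie in $\cO_c$ and are constant modulo the $\cO_c$-ideal $\mathfrak n$. Let $x,x'\in S$ and $h=x_I-x_I'$. Proposition~\ref{types}, in the form given in \ref{transfer} and applied to the first order jets of the $\sigma_j$, shows that $|x-x'-Lh|\le|N|\,|h|$ for all $N$. In particular $|x-x'|=|h|$. Applied to $(f_{\beta+\gamma})_{|\gamma|\le k}$, it then shows that
\[
|R_\beta(x,x')-Q(h)|\le|N|\,|h|^k\qquad\text{for all }N,
\]
where $R_\beta$ still refers to the given jet of order $r-1$. Thus the desired inequality for $(x,x')$ is equivalent to
\begin{equation}\label{hom}
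|Q(h)/\beta!|\le|h|^k.
\end{equation}

\emph{Step 3: rescaling.} Let $h\in K_1^I$ be arbitrary. By Lemma~\ref{generic}(1), (2) and saturation, $x=\sigma(t+\zeta h)$ lies in $S$ for all sufficiently small $\zeta\ne0$, and it tends to $a$ with $\zeta$. By the local hypothesis for the pair $(x,a)$, \eqref{hom} holds for $\zeta h$. Since $Q$ is homogeneous of degree $k$, it holds for $h$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rvthm}]
Pass to the language $\cL'$ of Theorem~\ref{known}(d). The largest open set $U$ on which $f$ is $C^r$ is definable. It is dense by Lemma~\ref{generic}, since in a saturated model every nonempty open set contains an independent tuple. Apply Theorem~\ref{main} to the jet of $f$ on $U$. Let $\chi'\colon K^n\to\RV^{k'}$ record whether $x\in U$ and, if so, the part containing $x$ and the $\rv(\partial^\alpha f(x))$ for $|\alpha|\le r$. Let $\chi$ be an $\cL$-definable map through which $\chi'$ factors. An open fiber of $\chi$ lies in $U$, and on it $|\partial^\alpha f(x)-\partial^\alpha f(x')|\le|\partial^\alpha f(x')|$. Now \eqref{master} gives the result, because all positive integers have norm $1$.
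\end{proof}

\begin{proof}[Proof of Theorem~\ref{param}]
We use a power substitution, as in \cite{CCL2,CFL}. Work in $K_1$, let $(a,y)\in X$ and $A=y$. By Lemma~\ref{generic}(1), $m=\dim(a/A)\le d$. Take $u\in\cO_c^m$ and $\varphi$ from Proposition~\ref{twist}. The $r$th powers have finite index in $K^\times$, so $u_i=\kappa_is_i^r$ with $\kappa_i\in K^\times\subset\cO_c^\times$. The tuple $s\in\cO_c^m$ is independent over $A$. Put $\psi(z)=\varphi(\kappa_1z_1^r,\dots,\kappa_mz_m^r)$.

Let $1\le|\beta|\le r$, and among the $i$ with $\beta_i>0$ choose one with $|s_i|_c$ minimal. Under the substitution, the operator $s^\beta\partial_s^\beta$ becomes $\prod_j\prod_{0\le l<\beta_j}(ru_j\partial_j-l)$, which has $u_i\partial_i$ as a factor. So $s^\beta\partial^\beta\psi(s)$ is $u_i$ times an integral linear combination of the $u^\alpha\partial^\alpha\partial_i\varphi(u)$ with $|\alpha|<r$. Hence
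\[
|s^\beta\partial^\beta\psi(s)|_c\le|u_i|_c=|s_i|_c^r\le|s^\beta|_c,
\]
that is, $\partial^\beta\psi(s)\in\cO_c^n$. Choose $N$ with $N\partial^\beta\psi(s)/\beta!\in\cO^n$ for all these $\beta$. The groups $M^{-1}\cO/N\cO$ are finite, with representatives in $K$, so $s=s_0+Ns'$ with $s_0\in K^m$ and $s'\in\cO^m$. Replace $\psi$ by $z\mapsto\psi(s_0+Nz)$. By Lemma~\ref{generic}, there is an $A$-definable open neighbourhood of $s'$ in $\cO^m$ on which $\psi$ is $C^r$, takes values in $X_y$, and has $|\partial^\beta\psi/\beta!|\le1$ for $|\beta|\le r$.

So each point of $X$ in $K_1$ lies in the image of a definable family of such maps. By saturation finitely many families cover $X$. Finally, partition their domains by Theorem~\ref{lip}(3), applied to each component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Given Theorem~\ref{param}, this is the determinant method of \cite{BP}, as used in \cite{PW,CCL2,BD}. Splitting $X$ and inverting some coordinates, we may assume $X\subset\cO^n\times Y$. We argue by induction on a bound $d$ for the dimension of the fibers. For $d=0$ the fibers have bounded size by Theorem~\ref{param}. Let $d\ge1$.

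For an integer $D\ge1$, let $\mu$ be the number of monomials of degree at most $D$ in $d+1$ variables, and let $r$ be the least possible sum of the degrees of $\mu$ distinct monomials in $d$ variables. As $D\to\infty$, $\mu$ has order $D^{d+1}$ and $r$ has order $\mu^{1+1/d}$, so $D\mu/r\to0$. Apply Theorem~\ref{param} with this $r$, and fix a set $I$ of $d+1$ coordinates, if there is one.

Let $\psi$ be one of the maps. Let $s_1,\dots,s_\mu$ be points of its domain which are congruent modulo $p^k$ and are sent into $X_y(\QQ,H)$. Let $\Delta$ be the determinant of the values of the $\mu$ monomials at the points $\psi(s_l)_I$. Modulo $p^{kr}$ its entries are $Q_j(s_l-s_1)$, for polynomials $Q_j$ over $\cO$. So $\Delta\in p^{kr}\cO$, by the Cauchy--Binet formula and the choice of $r$. Clearing denominators turns $\Delta$ into an integer of real absolute value at most $\mu!H^{(d+1)D\mu}$. Take $k$ minimal such that $p^{kr}$ exceeds this bound. Then every such $\Delta$ vanishes. Hence the points of $X_y(\QQ,H)$ coming from one $\psi$ and one class modulo $p^k$ satisfy a nontrivial equation $P_I(x_I)=0$ of degree at most $D$. There are at most $p^{kd[K:\QQ_p]}$ classes.

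Doing this for all $I$, with $D$ large, we cover $X_y(\QQ,H)$ by $O(H^{\varepsilon/2})$ sets
\[
V=\{x\in K^n\mid P_I(x_I)=0\text{ for all $I$ of size }d+1\},
\]
uniformly in $y$. These sets have dimension at most $d$ and belong to one semi-algebraic family. Let $W$ be the set of non-isolated points of $V$ which have a neighbourhood in $V$ contained in $X_y$. By semi-algebraic curve selection \cite{SD}, $W\subset X_y^{\rm alg}$. A point of $(X_y\cap V)\setminus W$ is one of the finitely many isolated points of $V$, or it lies in $\overline Z\setminus Z$ for $Z=V\setminus X_y$. For nonempty definable $Z$ one has $\dim(\overline Z\setminus Z)<\dim Z$, by \cite[Proposition~3.1.1]{CHRV}. So the sets $(X_y\cap V)\setminus W$ form a definable family with fibers of dimension less than $d$. By induction, each of them contains $O(H^{\varepsilon/2})$ points of $(X_y\setminus X_y^{\rm alg})(\QQ,H)$, and the theorem follows.
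\end{proof}

\end{document}
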